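\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1truein]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FOC}{\mathrm{FOC}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\key}{\mathrm{key}}
\newcommand{\U}{\mathcal{U}}

\begin{document}

\title{A trichotomy for the first order complexity\\ of sparse random structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a random relational structure whose $i$-th relation holds with probability $(c_i+o(1))n^{-\alpha_i}$, where the $\alpha_i$ are arbitrary positive reals. We prove that a combinatorial condition on the exponents determines its first order (FO) behaviour: it obeys the zero-one law, or it obeys only the convergence law, or it is universal. In the last case, every slowly varying sequence of acceptance probabilities of uniform $\mathrm{AC}^0$ circuits is, up to $o(1)$, the sequence of probabilities of a FO sentence. For probabilities $c_in^{-\alpha_i}$ with efficiently computable constants, no other sequences occur. In particular, we determine all asymptotic behaviours of FO sentences on $G(n,n^{-\alpha})$ for every rational $\alpha\in(0,1)$, and the answer does not depend on $\alpha$. We also show that, with high probability, a fixed FO formula linearly orders all vertices of this graph.
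\end{abstract}

\section{Introduction}

Let $\sigma=\{=,P_1,\dots,P_s\}$ be a signature with arities $d_1,\dots,d_s$, and fix a subgroup $H_i\le S_{d_i}$ for every $i$. An {\it edge of type $i$} is an orbit of $H_i$ on $d_i$-tuples of distinct vertices. A {\it structure} is a finite vertex set with a set of edges. In the {\it binomial random structure} $D(n,p_1,\dots,p_s)$ on $[n]=\{1,\dots,n\}$, edges are present independently, those of type $i$ with probability $p_i$. This model includes $G(n,p)$, directed and undirected hypergraphs, and their superpositions. It also covers tuples with repeated entries, since a relation can be split according to the pattern of equalities. We call the random structure {\it sparse} if
$$
p_i=(c_i+o(1))\,n^{-\alpha_i}\quad\text{for constants } c_i>0,\ \alpha_i>0 .
$$

How can the probability of a first order (FO) sentence behave as $n\to\infty$? For constant $p_i$ it tends to $0$ or $1$ \cite{GKLT,Fa}. Shelah and Spencer \cite{SS} proved the same 0--1 law for $G(n,n^{-\alpha})$ with irrational $\alpha$. Baldwin and Shelah \cite{BS} extended it to several relations whose exponents, together with $1$, are linearly independent over $\mathbb{Q}$. Lynch \cite{Ly} proved that all probabilities converge in $G(n,c/n)$, and Larrauri \cite{La} proved this convergence law for arbitrary signatures with $\alpha_i=d_i-1$. For rational $\alpha\in(0,1)$, in contrast, Shelah and Spencer found a sentence whose probability on $G(n,n^{-\alpha})$ oscillates.

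Demin and Zhukovskii \cite{DZ} proposed a framework for comparing such results. The {\it FO complexity} $\FOC(D_n)$ is the set of all sequences $(\Pr(D_n\models\varphi))_n$ taken modulo sequences that tend to zero, regarded as a subset of $\ell^\infty/c_0$. The 0--1 law says that $\FOC(D_n)=\{0,1\}$, and the convergence law says that $\FOC(D_n)\subset\mathbb{R}$. They introduced stochastic FO reductions, which give inclusions between complexities, and proved that $\FOC(G(n,n^{-\alpha}))$ is not totally bounded for rational $\alpha\in(0,1)$. They also constructed irregular sequences $p(n)$ for which $G(n,p)$ has no convergence law but has a totally bounded complexity, and noted that they had no natural $p(n)$ with such an intermediate behaviour.\\

In this paper we classify all sparse random structures. The classification is in terms of {\it blocks}, the strictly balanced rooted structures whose expected number over fixed roots is of constant order. If there are no blocks, the 0--1 law holds. If every block has at most one root, the convergence law holds. If some block has two or more roots, the FO complexity contains one fixed set $\U$, which is not totally bounded. Hence no intermediate complexity occurs for power-law probabilities, in any signature.

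The set $\U$ consists of the slowly varying sequences that are acceptance probabilities of uniform bounded-depth circuits. We show that it is also an upper bound on the complexity when the probabilities are efficiently computable power laws. Thus
$$
\FOC(G(n,n^{-\alpha}))=\U\quad\text{for every rational }\alpha\in(0,1).
$$
This is an exact description of what happens at the exponents where the Shelah--Spencer law fails. For example, some sentence has probability $\frac12(1+\cos(\ln^{5}n))+o(1)$, while none has probability $\frac12(1+\cos\sqrt n)+o(1)$. Moreover, these graphs are complete: a random structure reduces to one of them if and only if its complexity lies in $\U$. Our reductions are those of \cite{DZ}, except that definability is required only up to an event of vanishing probability. The trichotomy does not cover signatures in which some relation has constant probability.

The convergence proof builds on the closures and generic extensions of \cite{SS,BS,Sp}. The new difficulty is that closures have unbounded size. In the universal case, we use the idea from \cite{SS} of coding relations on a small definable set by single vertices. Kim, Pikhurko, Spencer and Verbitsky \cite{KPSV} used such a coding to identify the vertices of $G(n,n^{-1/4})$ and to define this graph with quantifier depth $O(\log^*n)$. We interpret arithmetic of polynomial size and embed the whole domain in it. A sentence can then simulate circuits. It can also simulate independent copies of the random structure itself, and it obtains a uniform random variable by comparing the structure with these copies. The upper bound uses circuits to prove smoothness in $n$, following Shelah \cite{Sh} and Boppana and Spencer \cite{BoS}.

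The results are stated in Section~\ref{sc:main}. The limit laws are proved in Section~\ref{sc:tame}, the upper bound in Section~\ref{sc:upper}, and universality in Section~\ref{sc:wild}. We write {\it whp} for ``with probability tending to $1$''.

\section{Trichotomy for sparse structures}\label{sc:main}

\subsection{Definitions and main results}

Give every edge of type $i$ the {\it weight} $\alpha_i$, and put $d=\max d_i$, $a=\min\alpha_i$. For disjoint vertex sets $P$ and $A$ of a structure, let
$$
\delta(P/A)=|P|-(\text{total weight of the edges that lie in $A\cup P$ and meet $P$}).
$$
For disjoint $P,P',A$ we have
\begin{equation}\label{eq:delta}
\delta(P\cup P'/A)=\delta(P/A)+\delta(P'/A\cup P),\qquad \delta(P'/A\cup P)\le\delta(P'/A).
\end{equation}

\begin{definition}
A nonempty set $P$ is a {\it block} over $A$ if $\delta(P/A)=0$ and $\delta(P'/A)>0$ whenever $\varnothing\ne P'\subsetneq P$. The {\it edges} of the block are those counted in $\delta(P/A)$. Its {\it inner vertices} are the vertices of $P$. Its {\it roots} are the vertices of $A$ that belong to its edges.
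\end{definition}

When we speak about all blocks, we mean blocks in all finite structures. Their family does not depend on the constants $c_i$.

\begin{definition}
A sequence $x_n\in[0,1]$ is {\it slow} if, for some $C$,
$$
\max\{|x_m-x_n|:\ |m-n|\le n/\ln^Cn\}\to0 .
$$
It is {\it samplable} if, for some $k$ and some FO sentence $\psi$,
$$
x_n=\Pr\bigl((\{0,\dots,n-1\},<,+,\times,R)\models\psi\bigr)+o(1),
$$
where $R$ is a uniformly random $k$-ary relation. We denote by $\U$ the image in $\ell^\infty/c_0$ of the set of slow samplable sequences.
\end{definition}

FO sentences with built-in arithmetic have the same power as DLOGTIME-uniform $\mathrm{AC}^0$ circuits \cite{BIS}. This explains the description of $\U$ given above.

\begin{definition}
A random structure $D'_n$ is {\it asymptotically reducible} to $D_n$ if there is a map $f$, sending structures on $[n]$ to structures on $[n]$, with the following property. For every FO sentence $\varphi'$ there is a FO sentence $\varphi$ such that $\Pr(D_n\models\varphi)-\Pr(D'_n\models\varphi')\to0$, and whp $D_n\models\varphi\Leftrightarrow f(D_n)\models\varphi'$.
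\end{definition}

In \cite{DZ} the last equivalence is required for all structures. Both versions imply $\FOC(D'_n)\subseteq\FOC(D_n)$.

\begin{theorem}\label{th:main}
Let $D_n$ be a sparse binomial random structure.
\begin{enumerate}
\item[(i)] If there are no blocks, then $\FOC(D_n)=\{0,1\}$.
\item[(ii)] If there are blocks and each has at most one root, then $\{0,1\}\subsetneq\FOC(D_n)\subset\mathbb{R}$.
\item[(iii)] If some block has at least two roots, then $\FOC(D_n)\supseteq\U$. Moreover, every random structure $D'_n$ with $\FOC(D'_n)\subseteq\U$ is asymptotically reducible to $D_n$.
\end{enumerate}
\end{theorem}

A real number is {\it efficiently computable} if it can be approximated within $2^{-k}$ in time polynomial in $k$. All algebraic numbers have this property.

\begin{theorem}\label{th:upper}
Suppose that, for large $n$, the probabilities $p_i=c_in^{-\alpha_i}(\ln n)^{\beta_i}$ are positive and bounded away from $1$, and that all $c_i,\alpha_i,\beta_i$ are efficiently computable. Then $\FOC(D(n,p_1,\dots,p_s))\subseteq\U$.
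\end{theorem}

In Theorem~\ref{th:upper} the exponents may be zero.

\subsection{Application to graphs and hypergraphs}

We begin with two facts about the shape of blocks.

\begin{claim}\label{cl:shape}
Suppose that a block has $r\ge1$ roots.
\begin{enumerate}
\item[(i)] There is a block with $4(r-1)$ roots.
\item[(ii)] Every type $i$ that occurs in the given block has $\alpha_i<d_i$. If $r\ge2$, one of these types has $\alpha_i<d_i-1$.
\end{enumerate}
\end{claim}

\begin{proof}
(i) Choose a root $x$ and an inner vertex $u$. Take four disjoint copies of the block and identify $x_j$ with $u_{j+1}$ for $j\in\mathbb{Z}_4$. The identified vertices are inner, and the edges remain distinct. The full inner set has $\delta=0$. For any subset of it, $\delta$ is at least the sum of the four values in the original copies. So it can vanish only if the subset contains all or none of the inner vertices of each copy. Moreover, if it contains the $j$-th inner set, it must contain $u_{j+1}$, since otherwise an edge through $x_j$ is lost. Hence the subset is empty or full.

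(ii) Let $P'$ be the set of inner vertices of an edge of type $i$. If $\alpha_i\ge d_i$, then $\delta\le0$ on $P'$. It follows that this edge is the whole block and has no roots, a contradiction. Next, the block together with its roots is connected, since $\delta$ is additive over parts that share no edge. So, if there are $h$ inner vertices, the sum of $d_i-1$ over the edges is at least $h+r-1$. The sum of $\alpha_i$ over the edges equals $h$.
\end{proof}

\begin{corollary}\label{cor:hyper}
Let $D_n$ have a single relation, of arity $d\ge2$ and probability $n^{-\alpha}$, $\alpha>0$. If $\alpha$ is rational and $\alpha<d-1$, then $\FOC(D_n)=\U$, and all such structures are asymptotically reducible to each other. Otherwise $D_n$ obeys the FO convergence law.
\end{corollary}

\begin{proof}
A block with at least two roots forces $\alpha$ to be rational and, by Claim~\ref{cl:shape}, less than $d-1$. For such $\alpha$ we construct a block by distributing weight evenly around a cycle, as in \cite{RV}.

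If $\alpha<1$, put $\theta=1/\alpha-1$ and take a large $m$ with $m\theta\in\mathbb{Z}$. Join the $j$-th vertex of an $m$-cycle to $\lfloor j\theta\rfloor-\lfloor(j-1)\theta\rfloor$ new roots, and pad every edge with $d-2$ further roots. There are $m/\alpha$ edges. A proper arc on $k$ vertices accounts for fewer than $(k-1)+(k\theta+1)=k/\alpha$ edges, so we have a block.

If $\alpha\ge1$, take a large $m$ with $m\alpha\in\mathbb{Z}$ and the inner set $\mathbb{Z}_{m\alpha}$. For $j\in[m]$, pad $\{\lfloor(j-1)\alpha\rfloor,\dots,\lfloor j\alpha\rfloor\}$ with new roots to form an edge. There are $m(d-1-\alpha)\ge2$ roots. The edges counted for a proper subset form vertex-disjoint runs, and a run of $k$ edges covers more than $k\alpha$ inner vertices. So again we have a block. Now apply Theorems~\ref{th:main} and~\ref{th:upper}.
\end{proof}

\begin{remark}
With several relations, rational dependence alone does not decide the case. Superpose two independent random graphs with exponents $\alpha$ and $\beta$, where $\alpha\in(0,1)$ is irrational. If $\beta=1-\alpha$, a vertex with one edge of each type is a block with two roots. The superposition is then universal, although both graphs obey the 0--1 law. If $\beta=1$ or $\beta=2-\alpha$, every block has as many edges as inner vertices. By connectedness it has at most one root, and the convergence law holds.
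\end{remark}

\subsection{Blocks in the random structure}

From now on $D_n$ is sparse, except in Section~\ref{sc:upper}. A {\it copy} of a block is an image of its edge set under an injective map of the vertices; it need not be induced. We use the Harris and Janson inequalities (see \cite{JLR}). We also use the BK inequality \cite{BK}: increasing events occur on disjoint edge sets with probability at most the product of their probabilities.

\begin{claim}\label{cl:overlap}
Consider copies of blocks whose roots lie in a set $A$.
\begin{enumerate}
\item[(i)] If the inner set $P$ of a copy meets both $A$ and its complement, then $\delta((P\setminus A)/A)<0$.
\item[(ii)] If two different copies have intersecting inner sets $P,P'$ outside $A$, then their union has weight greater than $|P\cup P'|$.
\end{enumerate}
\end{claim}

\begin{proof}
By \eqref{eq:delta}, if $\varnothing\ne I\subsetneq P$, then the edges of the copy that meet $P\setminus I$ have weight greater than $|P\setminus I|$. This gives (i), and it gives (ii) when $P\ne P'$. If $P=P'$, the two edge sets are different and each has weight $|P|$.
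\end{proof}

\begin{lemma}\label{lm:poisson}
For every finite family of pairwise non-isomorphic blocks there is $\varepsilon>0$ such that the following holds for all $Z\subset[n]$ with $|Z|\le n^\varepsilon$. Let $X_{F,Y}$ count the copies of a block $F$ from the family with root set $Y\subseteq Z$ and inner vertices outside $Z$.
\begin{enumerate}
\item[(i)] The expected number of pairs of these copies with a common inner vertex is $O(n^{-\varepsilon})$. So is the expected number of copies that have all roots and some inner vertex in $Z$.
\item[(ii)] $\mathbb{E}X_{F,Y}\to\lambda_F\in(0,\infty)$, and the variables $X_{F,Y}$ are jointly within total variation distance $O(n^{-\varepsilon})$ of independent Poisson variables with the same means.
\end{enumerate}
\end{lemma}

\begin{proof}
The means converge because $\delta=0$. There are $n^{O(\varepsilon)}$ pairs of root sets. By Claim~\ref{cl:overlap}(ii), each contributes $O(n^{-\eta})$ to the first expectation in (i), where $\eta>0$ depends only on the family. Each root set contributes $O(|Z|/n)$ to the second one. This proves (i) for small $\varepsilon$. By the Chen--Stein bound \cite[Theorem 2]{AGG}, the distance in (ii) is $O(b_1+b_2)$. Here $b_2$ is at most the first expectation in (i). The term $b_1$ sums the products of probabilities over pairs of potential copies sharing an edge, so $b_1\le n^{O(\varepsilon)-1}$.
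\end{proof}

Call a vertex set $A$ {\it $t$-closed} if $\delta(P/A)\ge0$ for all $P$ disjoint from $A$ with $|P|\le t$.

\begin{lemma}\label{lm:hull}
For all $t$ and $C$ there is $B$ with the following property. Fix $W\subset[n]$ with $|W|\le\ln^3n$. With probability $1-O(n^{-C})$ there is a $t$-closed set $W^+\supseteq W$ that spans at most $B$ edges and satisfies $|W^+\setminus W|\le B$.
\end{lemma}

\begin{proof}
Since the weights are positive, all negative values of $\delta(P/A)$ with $|P|\le t$ are at most some $-\eta<0$. Put $m=\lceil(C+1)/\eta\rceil$. Consider the event that, for some $X$ outside $W$ with $|X|\le mt$, the set $W\cup X$ spans weight at least $|X|+C+1$. It is witnessed by boundedly many edges, so its probability is at most $n^{-C-1}\ln^{O(1)}n$. Assume that it fails. Starting from $W$, keep adding sets of size at most $t$ with negative $\delta$ over the current set. This stops in fewer than $m$ steps, at a $t$-closed set that spans weight less than $mt+C+1$.
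\end{proof}

\section{Proof of parts (i) and (ii) of Theorem~\ref{th:main}}\label{sc:tame}

Throughout this section every block has at most one root. We show that the theory of $D_n$ of a given quantifier depth is whp determined by a small substructure, whose distribution converges.

\subsection{Closures}

A set $P$ is {\it safe} over $A$ if $\delta(P'/A)>0$ for all nonempty $P'\subseteq P$. It is {\it intrinsic} over $A$ if $\delta(P'/A\cup(P\setminus P'))\le0$ for all $P'\subseteq P$. The following properties are consequences of \eqref{eq:delta}.
\begin{enumerate}
\item[(I1)] If $P$ is intrinsic over $A$ and $A\subseteq A'$, then $P\setminus A'$ is intrinsic over $A'$.
\item[(I2)] If $P$ is intrinsic over $A$ and $P'$ is intrinsic over $A\cup P$, then $P\cup P'$ is intrinsic over $A$. In particular, any union of sets intrinsic over $A$ is intrinsic over $A$.
\item[(I3)] If $A$ is $t$-closed and $P$ is intrinsic over $A$ with $|P|\le t$, then $A\cup P$ is obtained from $A$ by successively adding blocks, each over the set built so far.
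\end{enumerate}
For (I3), note that $\delta(P/A)=0$ and take a maximal chain of subsets of $P$ on which $\delta(\cdot/A)$ vanishes.

Let $\cl_t(A)$ be the union of $A$ and all sets of size at most $t$ that are intrinsic over $A$. By (I1), it is monotone in $A$. We identify vertex sets with the substructures they induce.

\begin{lemma}\label{lm:split}
For every $t$ there is $t'$ with the following property. If $K$ is $t'$-closed and $X\subseteq K$, then there is a set $Q$ with $X\subseteq Q\subseteq K$ such that, for $E=\cl_t(K)\setminus\cl_t(Q)$,
\begin{itemize}
\item $Q\setminus X$ is intrinsic over $X$, the set $E$ is safe over $Q$, and $K\subseteq Q\cup E$;
\item every edge of $\cl_t(K)$ lies in $\cl_t(Q)$ or in $Q\cup E$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Q$ be a maximal set between $X$ and $K$ that minimises $\delta((Q\setminus X)/X)$. Then $Q\setminus X$ is intrinsic over $X$, and $K\setminus Q$ is safe over $Q$.

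List the sets of size at most $t$ that are intrinsic over $K$ as $I_1,I_2,\dots$, and put $N_j=K\cup I_1\cup\dots\cup I_j$. We claim that every $N_j$ is $t$-closed. Suppose that $\delta(P/N_j)<0$ and $|P|\le t$. This is witnessed by at most $t/a+1$ edges. Hence $\delta(P/K\cup I)<0$, where $I$ is a union of at most $d(t/a+1)$ of the sets $I_1,\dots,I_j$. By (I2), $\delta(I\cup P/K)<0$. This is impossible if $t'\ge t+td(t/a+1)$.

By (I1) and (I3), $\cl_t(K)$ is therefore obtained from $K$ by successively adding blocks. Form a set $E$ by starting from $K\setminus Q$ and adding, in turn, every block that has a root in the part of $E$ built so far. Let $E_0$ be the union of the other blocks. An edge that does not lie in $K$ consists of vertices of the last block it meets and possibly the unique root of that block. So no edge of $\cl_t(K)$ meets both $E$ and $E_0$.

Let $\varnothing\ne P\subseteq E$. Expand $\delta(P/Q)$ by \eqref{eq:delta} along $K\setminus Q$ and the successive blocks. All terms are nonnegative, and the first nonempty piece gives a positive term. Indeed, this piece is a subset of $K\setminus Q$, or a proper subset of a block, or a whole block whose root is not in $Q\cup P$. Hence $E$ is safe over $Q$.

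It remains to check that $Q\cup E_0=\cl_t(Q)$. Since no edge joins $E$ and $E_0$, every set $I_j\setminus E$ is intrinsic over $Q$. This gives one inclusion. Conversely, let $P$ be intrinsic over $Q$ with $|P|\le t$. Then $P\subseteq\cl_t(K)$ and $\delta(P\cap E/Q)=\delta(P\cap E/Q\cup(P\setminus E))\le0$. Thus $P\cap E=\varnothing$.
\end{proof}

\begin{lemma}\label{lm:empty}
For every $T$, the isomorphism type of $\cl_T(\varnothing)$ in $D_n$ converges in total variation.
\end{lemma}

\begin{proof}
The expected number of sets $P$ with $|P|\le T$ and $\delta(P/\varnothing)\le0$ is bounded. So $|\cl_T(\varnothing)|$ is bounded in probability, and it suffices to prove that $\Pr(\cl_T(\varnothing)\cong A)$ converges for every structure $A$. We may assume that $A$ equals its own $\cl_T(\varnothing)$ and that $\delta(P/\varnothing)\ge0$ for all $P\subseteq A$, as otherwise the limit is zero. Then $\delta(A/\varnothing)=0$, so the expected number of copies of $A$ converges. It remains to condition on the edges of one copy, also denoted by $A$, and to consider the probability that it is induced and equals $\cl_T(\varnothing)$.

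Whp $A$ is induced and $T$-closed. We claim that then $\cl_T(\varnothing)\ne A$ exactly when the following holds: there is a copy of a block whose inner set $P$ lies outside $A$ and whose roots lie in a set $X\subseteq A$ intrinsic over $\varnothing$, with $|X|+|P|\le T$. This is sufficient by (I2). Conversely, let $X'\not\subseteq A$ be intrinsic over $\varnothing$ with $|X'|\le T$, and put $X=X'\cap A$. The numbers $\delta(X/\varnothing)$ and $\delta((X'\setminus X)/X)$ are nonnegative with a nonpositive sum, so both vanish. Hence $X$ is intrinsic over $\varnothing$, and a minimal nonempty $P\subseteq X'\setminus X$ with $\delta(P/X)=0$ is a block.

The probability that there is no such copy converges by Lemma~\ref{lm:poisson}.
\end{proof}

\subsection{Generic extensions}

Fix a structure on $Q\cup E$ in which $E$ is safe over $Q$, and identify $Q$ with a tuple $Q'$ of distinct vertices of $D_n$. A {\it copy of $E$ over $Q'$} is an injective image $E'$ of $E$ outside $Q'$ such that all edges meeting $E$ are mapped to edges. The copy is {\it $t$-generic} if, for every $P$ intrinsic over $Q'\cup E'$ with $0\le|P|\le t$, no other edge in $Q'\cup E'\cup P$ meets $E'$.

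\begin{lemma}\label{lm:generic}
Whp there is a $t$-generic copy of $E$ over every tuple $Q'$.
\end{lemma}

\begin{proof}
Fix $Q'$ and split the other vertices into $m=\lceil\ln^2n\rceil$ nearly equal parts. Since $E$ is safe, Janson's inequality shows that every part contains a copy, except with probability $\exp(-n^{\Omega(1)})$. Condition on the lexicographically first copies $E_1,\dots,E_m$ in these parts. This plants their edges and conditions the other edges on a decreasing event. The event that no $E_j$ is $t$-generic is increasing. By the Harris inequality, it suffices to bound its probability when the edges of the copies are simply added to $D_n$.

Apply Lemma~\ref{lm:hull} to $W=Q'\cup E_1\cup\dots\cup E_m$ with parameters $2t$ and $C=|Q|+1$. The planted edges do not affect closedness of $W^+$. At most $dB$ of the sets $E_j$ meet an unplanted edge inside $W^+$. Suppose that $E_j$ is not one of them and is not $t$-generic, as witnessed by a set $P$ and an edge $e$. Then $e$ meets $P\setminus W^+$. By (I1) and (I3), this set splits into blocks, and $e$ is an edge of one of them. This block has a root in $E_j$, which must be its only root.

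Let $A_j$ be the event that there is a copy of a block with at most $t$ inner vertices, all outside $W$, and with a single root, which lies in $E_j$. By Lemma~\ref{lm:poisson}, $\Pr(A_j)\le1-c$ for a constant $c>0$. The blocks found above for different $j$ have disjoint inner sets, by Claim~\ref{cl:overlap}(ii) and because $W^+$ is $2t$-closed. So, if no copy is $t$-generic, at least $m-dB$ of the events $A_j$ occur disjointly. By the BK inequality, this has probability at most $m^{dB}(1-c)^{m-dB}=n^{-\omega(1)}$. A union bound over $Q'$ completes the proof.
\end{proof}

\subsection{Duplicator's strategy}

We write $\equiv_q$ for equivalence of structures with distinguished tuples up to quantifier depth $q$. For a fixed length of the tuples it has finitely many classes, each of them definable, and it is characterised by the Ehrenfeucht--Fra\"{\i}ss\'e game (see \cite{Im}).

\begin{lemma}\label{lm:step}
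For all $k,t,q$ there are $T,q^*$ and a class of structures, containing $D_n$ whp, with the following property. If $\bar x,\bar y$ are $k$-tuples in two members of the class and $(\cl_T(\bar x),\bar x)\equiv_{q^*}(\cl_T(\bar y),\bar y)$, then for every $x$ there is $y$ such that
$$
(\cl_t(\bar xx),\bar xx)\equiv_q(\cl_t(\bar yy),\bar yy).
$$
\end{lemma}

\begin{proof}
Membership in $\cl_t(A)$, for a tuple $A$, is expressed by an existential formula, which can be evaluated in any substructure containing $\cl_t(A)$. So, for a suitable $q_1$, it suffices to find $M\supseteq\cl_t(\bar xx)$ and $M'\supseteq\cl_t(\bar yy)$ with $(M,\bar xx)\equiv_{q_1}(M',\bar yy)$.

Take $t'$ from Lemma~\ref{lm:split}. By Lemma~\ref{lm:hull}, whp every $(k+1)$-tuple lies in a $t'$-closed set of size at most some constant $B$. Consider all triples $(Q\cup E,Q,x)$ in which $Q$ is a tuple of at most $B$ distinct vertices, $E$ is safe over $Q$, and $x\in Q\cup E$. The size of $E$ is not restricted, but there are finitely many $\equiv_{q_1}$-classes. Fix one such triple in each class that contains one. By Lemma~\ref{lm:generic}, whp each of these representatives has a $dt$-generic copy over every tuple. These two properties define our class of structures. Put $T=B+t$.

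Given $x$, choose a $t'$-closed set $K$ of size at most $B$ containing $\bar xx$. Apply Lemma~\ref{lm:split} with $X=\bar x$ to get $Q$ and $E$, and put $M=\cl_t(K)$. By (I2), $\cl_t(Q)\subseteq\cl_T(\bar x)$. The existence of an intrinsic extension $Q$ of $\bar x$ with a prescribed $\equiv_{q_1}$-class of $(\cl_t(Q),Q)$ is thus a statement about $(\cl_T(\bar x),\bar x)$ of some bounded depth $q^*$. Hence there is a tuple $Q'$, containing $\bar y$ in the corresponding positions, with $(\cl_t(Q),Q)\equiv_{q_1}(\cl_t(Q'),Q')$.

Let $E'$ be a $dt$-generic copy over $Q'$ of the representative of $(Q\cup E,Q,x)$. Let $y$ be the image of its distinguished vertex, and put $M'=\cl_t(Q')\cup E'$. Then $(Q\cup E,Q,x)\equiv_{q_1}(Q'\cup E',Q',y)$. Genericity has three further consequences.
\begin{itemize}
\item $E'$ is disjoint from $\cl_t(Q')$. Indeed, if $P$ is intrinsic over $Q'$ and $|P|\le t$, then $\delta(P\cap E'/Q')=\delta(P\cap E'/Q'\cup(P\setminus E'))\le0$, while $E'$ is safe.
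\item Every edge of $M'$ lies in $\cl_t(Q')$ or in $Q'\cup E'$. Indeed, its vertices outside $Q'\cup E'$ lie in an intrinsic set of size at most $dt$.
\item $M'\supseteq\cl_t(Q'\cup E')\supseteq\cl_t(\bar yy)$. Indeed, a set of size at most $t$ that is intrinsic over $Q'\cup E'$ has no edges to $E'$, so it is intrinsic over $Q'$.
\end{itemize}
Thus $M$ and $M'$ are glued from $\equiv_{q_1}$-equivalent pieces along the distinguished tuples, with no further edges. Duplicator wins on $M$ and $M'$ by playing on the two pieces separately.
\end{proof}

\begin{proof}[Proof of parts (i) and (ii) of Theorem~\ref{th:main}]
Fix a depth $k$. Starting from $t=q=0$, apply Lemma~\ref{lm:step} to tuples of lengths $k-1,\dots,0$. We get $T$ and a class containing $D_n$ whp in which any two structures with isomorphic $\cl_T(\varnothing)$ are $\equiv_k$-equivalent. The convergence law follows from Lemma~\ref{lm:empty}.

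Whp the empty set is $T$-closed. So, if there are no blocks, (I3) gives $\cl_T(\varnothing)=\varnothing$, and the 0--1 law holds. If there are blocks, then by Claim~\ref{cl:shape}(i) there is a block $F$ without roots. By Lemma~\ref{lm:poisson}, the probability of containing $F$ tends to $1-e^{-\lambda_F}\in(0,1)$.
\end{proof}

\section{Proof of Theorem~\ref{th:upper}}\label{sc:upper}

We need the fact that bounded-depth circuits do not notice small relative changes of the parameters. It is proved in Appendix~\ref{ap:smooth}.

\begin{lemma}\label{lm:smooth}
For every $b$ there is $C$ with the following property. Let $\mathcal{P}$ be an isomorphism-invariant property of structures. Suppose that, on structures whose domain is a subset of $[4n]$, it is decided by a circuit of depth $b$ and size $n^b$ from the indicators of vertices and edges. If the $p_i$ are bounded away from $1$, and the ratios $m/n$ and $p'_i/p_i$ are $1+O(\ln^{-C}n)$, then
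$$
\Pr(D(m,p'_1,\dots,p'_s)\in\mathcal{P})=\Pr(D(n,p_1,\dots,p_s)\in\mathcal{P})+O(1/\ln n),
$$
uniformly in $\mathcal{P}$.
\end{lemma}

Here and below we use two standard facts \cite{Im,Sc}. On $\{0,\dots,N-1\}$, the signatures $(<,+,\times)$ and $(<,\mathrm{BIT})$ define each other, where $\mathrm{BIT}(j,x)$ says that the $j$-th binary digit of $x$ is $1$. They also define arithmetic on numbers below $N^k$, written as $k$-tuples.

\begin{proof}[Proof of Theorem~\ref{th:upper}]
A FO sentence $\varphi$ is decided by circuits of bounded depth and polynomial size. Let $C$ be given by Lemma~\ref{lm:smooth}. If $|m-n|\le n/\ln^Cn$, then $p_i(m)/p_i(n)=1+O(\ln^{-C}n)$. So the sequence of probabilities of $\varphi$ is slow.

A dyadic approximation $p'_i$ of $p_i$ with relative error $\ln^{-C}n$ can be computed, in floating-point form, from $\lfloor\log_2n\rfloor$ and the leading $O(\ln\ln n)$ digits of $n$. This takes time $(\ln\ln n)^{O(1)}$. The entire computation fits into the digits of one variable, so $p'_i$ is definable in arithmetic. Reserve $O(\ln n)$ bits of a random relation for each potential edge of type $i$, and include the edge if these bits form a binary fraction smaller than $p'_i$. This defines $D(n,p'_1,\dots,p'_s)$, on which $\varphi$ has the required probability up to $o(1)$. So the sequence is samplable.
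\end{proof}

\begin{remark}
The same kind of computation, followed by one comparison with random bits, shows that $\frac12(1+\cos(j\ln^kn))$ belongs to $\U$ for all positive integers $j,k$. For $k=1$ these sequences are at mutual distance at least $1/2$. Hence $\U$ is not totally bounded.
\end{remark}

\section{Proof of part (iii) of Theorem~\ref{th:main}}\label{sc:wild}

We first interpret arithmetic in $D_n$ (Section~\ref{sc:arith}). Next we extract a sample of random-looking strings, with which a formula can estimate probabilities (Section~\ref{sc:seeds}). Finally we construct a sentence that is true with the estimated probability (Section~\ref{sc:coin}).

\subsection{Preliminaries}

By Claim~\ref{cl:shape}, we can fix a block $F$ with $r\ge4$ roots and $h$ inner vertices, and assume that $\alpha_1<d_1-1$. We also discard all relations with $\alpha_i\ge d_i$, since they do not occur in $F$.

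We use two results about FO definability in $(\{0,\dots,N-1\},<,+,\times)$ expanded by arbitrary relations. The first concerns approximate counting.

\begin{theorem}[Ajtai \cite{Aj}]\label{th:ajtai}
For every $C$, the size of a definable set of tuples is FO definable up to a factor $1\pm\ln^{-C}N$, uniformly in the parameters of the set.
\end{theorem}

In particular, sets of polylogarithmic size can be counted exactly. The second result provides a pseudorandom generator.

\begin{lemma}\label{lm:prg}
For every $b$ there are $C$ and, for large $N$, a map from strings of length $L=\lfloor\log_2N\rfloor^C$, called {\it seeds}, to strings of length $N^b$, such that:
\begin{itemize}
\item each output bit is FO definable from its index and the seed, given as a unary relation;
\item for every circuit of depth $b$ and size $N^b$, the acceptance probabilities on a uniform input and on the image of a uniform seed differ by at most $1/N$.
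\end{itemize}
\end{lemma}

\begin{proof}
By Braverman's theorem \cite{Br}, the second property holds for $k$-wise independent bits with a suitable $k=\ln^{O(1)}N$. Such bits are obtained by evaluating a random polynomial of degree less than $k$ over a field of order $2^{2\cdot3^j}=N^{O(1)}$. This evaluation can be done in logarithmic space \cite{HV}. By Nepomnja\v{s}\v{c}i\u{\i}'s theorem \cite{Ne}, logarithmic-space computations on strings of length $\ln^{O(1)}N$ can be done in time $O(\ln N)$ with boundedly many alternations. Therefore they are FO definable \cite{BIS}.
\end{proof}

\subsection{Interpretation of arithmetic}\label{sc:arith}

\begin{theorem}\label{th:arith}
There are a constant $c$, a FO definable notion of a {\it valid} tuple $\bar z$, and FO formulae with parameters $\bar z$, such that the following holds.
\begin{enumerate}
\item[(i)] For every structure $X$ on $n$ vertices and every valid tuple in it, the formulae interpret $(\{0,\dots,N-1\},<,+,\times)$, where $N\le n^c$ is a power of $2$. They also define an injection $\iota$ from the vertex set of $X$ to $\{0,\dots,N-1\}$.
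\item[(ii)] Whp $D_n$ has a valid tuple.
\end{enumerate}
\end{theorem}

Numbers are represented by tuples of vertices modulo a definable equivalence. Let $X^{\bar z}$ denote the interpreted arithmetic, expanded by the images under $\iota$ of the vertex set and of all relations of $X$. Every FO statement about $X^{\bar z}$ translates into a FO statement about $(X,\bar z)$.

\begin{proof}
The tuple $\bar z$ lists an $r$-set $Y$, some $(r-3)$-sets $W_1,\dots,W_J$, and two vertices $o,u$. The constant $J$ is chosen below. Let $S$ be the union of the inner sets of all copies of $F$ with root set $Y$, and put $Z=S\cup Y\cup W_1\cup\dots\cup W_J$. For $v\notin Z$, define a graph $\Gamma_j(v)$ on $S$ as follows. The vertices $x,y$ are adjacent if some copy of $F$ has root set $\{v,x,y\}\cup W_j$ and inner vertices outside $Z$.

The tuple is valid if $S,Y,W_1,\dots,W_J$ are disjoint, $m=|S|$ exceeds a suitable constant, and
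\begin{enumerate}
\item[(a)] every graph on $S$ equals $\Gamma_1(v)$ for some $v\notin Z$;
\item[(b)] the tuples $(\Gamma_1(v),\dots,\Gamma_J(v))$, $v\notin Z$, are pairwise different;
\item[(c)] $\Gamma_1(o)$ is a Hamilton path on $S$ that starts at $u$.
\end{enumerate}
Condition (a) is FO: the empty graph must occur, and the family of graphs that occur must be closed under changing one pair. Given (a), we can quantify over all graphs on $S$. This makes (c) expressible.

{\bf To prove (i),} order $S$ along the path; this order is definable by quantifying over subpaths. A binary relation on $S$ is coded by three graphs. Two of them code the pairs $x<y$ and $x>y$. In the third, the edge from $x$ to its cyclic successor codes the pair $(x,x)$. So we can quantify over binary relations, and we define $+$ and $\times$ on $S$ by their recursions. This gives arithmetic, including $\mathrm{BIT}$, on numbers below $m^3$.

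Put $\ell=(J+1)m^2\le m^3$ and $N=2^\ell$. A $(J+1)$-tuple of binary relations on $S$ is a string of length $\ell$, that is, a number below $N$. Each number is represented by $3(J+1)$ vertices, so $N\le n^{3(J+1)}$. The order of these numbers is lexicographic. Their predicate $\mathrm{BIT}$ is definable because the digits of every position $j<\ell$ are definable. Hence $+$ and $\times$ are definable. For $v\notin Z$ put $\iota(v)=(\varnothing,\Gamma_1(v),\dots,\Gamma_J(v))$. The set $Z$ consists of the ordered set $S$ and boundedly many parameters. We give its vertices pairwise different one-element first relations and leave their other relations empty. By (b), $\iota$ is injective.

{\bf To prove (ii),} take $\varepsilon$ and $\lambda=\lambda_F$ from Lemma~\ref{lm:poisson}. Put $\rho=1-e^{-\lambda}$ and $\theta=\frac12\min\{\rho,1-\rho\}$. Let $m=\Theta(\sqrt{\ln n})$ be the largest multiple of $h$ with $\theta^{m^2}\ge n^{-\varepsilon/4}$. First fix arbitrary disjoint sets $S,Y,W_1,\dots,W_J$ of the right sizes, and define the graphs $\Gamma_j(v)$ from them. We show that (a) and (b) hold with probability $1-O(n^{-\varepsilon})$.

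For (a), fix a set $V_0$ of $\lfloor n^{\varepsilon/2}\rfloor$ vertices outside $Z$ and apply Lemma~\ref{lm:poisson} to $Z\cup V_0$. Up to total variation distance $O(n^{-\varepsilon})$, the graphs $\Gamma_1(v)$, $v\in V_0$, are independent binomial random graphs with edge probability $\rho+o(1)$. There are at most $n^{\varepsilon/4}$ graphs on $S$, and each has probability at least $n^{-\varepsilon/4}$. So all of them occur with the required probability.

For (b), fix distinct $v,v'\notin Z$. Their graphs involve $M=J\binom m2$ pairs of root sets, one set in each pair containing $v$ and the other $v'$. Apply Lemma~\ref{lm:hull} to $W=Z\cup\{v,v'\}$ with $t=2h$ and $C=4$. Since $W^+$ spans boundedly many edges, boundedly many root sets have a copy of $F$ inside $W^+$. Discard a constant number $B'$ of pairs, including all that contain such a root set. By Claim~\ref{cl:overlap}, copies over the remaining root sets have pairwise disjoint inner sets outside $W^+$.

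For a root set $R$, let $A_R$ be the event that it has a copy of $F$ with inner vertices outside $W$. Suppose that $v$ and $v'$ have the same graphs. Then, in each remaining pair, both events hold or both fail, and all the events that hold occur disjointly. Specify $k$ pairs of the first kind and $k'$ of the second. By the Harris inequality, followed by the BK inequality for the first kind and Janson's inequality for the second, this has probability at most
$$
(\rho+o(1))^{2k}\exp\bigl(-2k'(\lambda+o(1))+o(1)\bigr).
$$
The correlation term in Janson's inequality is $o(1)$ by Lemma~\ref{lm:poisson}(i). Summing over all specifications, we find that $v$ and $v'$ have the same graphs with probability at most
$$
O(n^{-4})+2M^{B'}\bigl(\rho^2+(1-\rho)^2+o(1)\bigr)^{M-B'}.
$$
Since $m^2=\Theta(\ln n)$, this is $O(n^{-4})$ for a large constant $J$. A union bound over $v,v'$ gives (b).

Now fix $W_1,\dots,W_J$ and $\lfloor n^{\varepsilon/2}\rfloor$ candidates for $Y$, all disjoint. A Poisson variable with mean $\lambda+o(1)$ equals $m/h$ with probability $n^{-o(1)}$. So, by Lemma~\ref{lm:poisson}, whp some candidate has exactly $m/h$ copies of $F$, and their inner sets are disjoint and avoid the fixed sets. For each candidate, the expected number of families of $m/h$ such copies is at most $(\lambda+o(1))^{m/h}/(m/h)!=O(1)$. The edges of a family lie inside the corresponding set $Z$, whereas (a) and (b) depend only on edges that do not. Hence the expected number of families for which (a) or (b) fails is $O(n^{\varepsilon/2}n^{-\varepsilon})=o(1)$. Finally, (a) provides $o$ and $u$.
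\end{proof}

We next define a complete invariant that does not involve parameters. Write $X^{\bar z}$ as the binary word formed by the characteristic strings of the images of the vertex set and of the relations. Order words by length and then lexicographically. Let $\key(X)$ be the least such word over all valid tuples, or the empty word if there are none. The key is invariant under isomorphisms, and a nonempty key determines $X$ up to isomorphism.

\begin{claim}\label{cl:key}
Suppose that the vertices of $X$ are numbers below $N'$. Then the length and the bits of $\key(X)$ are FO definable from $X$ in the arithmetic on $\{0,\dots,N'-1\}$.
\end{claim}

\begin{proof}
For a valid tuple, $|S|=O(\sqrt{\ln N'})$ by (a). So the ranks of the elements of $S$ are definable by exact counting. Comparing digits, we can therefore identify the interpreted numbers with the actual numbers below $(N')^c$. Thus the bits of the word of each valid tuple are definable. Comparing two such words and choosing the least one are FO operations.
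\end{proof}

\begin{corollary}
For every rational $\alpha\in(0,1)$, there is a FO formula without parameters that whp defines a linear order on all vertices of $G(n,n^{-\alpha})$.
\end{corollary}

\begin{proof}
A suitable block was constructed in the proof of Corollary~\ref{cor:hyper}. Working in the arithmetic given by any valid tuple, we can define the set of valid tuples whose word is the key. Their injections differ by automorphisms. Whp the graph is asymmetric (see \cite[Chapter 9]{Bo}), so they all coincide. Order the vertices by their images.
\end{proof}

\subsection{Extraction of seeds}\label{sc:seeds}

The injection $\iota$ depends on the random edges in an uncontrolled way. However, there are many more than $n\ln n$ edges of type $1$, so we can afford a union bound over all orders of the vertices.

\begin{lemma}\label{lm:seeds}
Let $L=(\log_2N)^C$ for a positive integer $C$. There is a family of strings of length $L$, indexed by the edges of type $1$ and FO definable in $D_n^{\bar z}$, with the following property. For every possible $N$, fix at most $e^n$ subsets of $\{0,1\}^L$. Then whp, for every valid $\bar z$ and every subset $\mathcal{T}$ fixed for the corresponding $N$, the fraction of the family that lies in $\mathcal{T}$ is $2^{-L}|\mathcal{T}|+o(1)$, uniformly.
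\end{lemma}

\begin{proof}
Fix a linear order of the vertices. List the potential edges of type $1$ lexicographically, by their least representatives. Extend the sequence of their indicators by further independent trials. Let $g_j$ be the distance from the $j$-th success to the next one. The $g_j$ are independent and geometric with parameter $p_1$. Let $\xi_j$ be the string whose $i$-th bit, $0\le i<L$, indicates that $g_{j+2i}<g_{j+2i+1}$. Its distribution is within $O(Lp_1)$ of uniform. Call $j$ {\it ambiguous} if one of the $L$ ratios $g_{j+2i}/g_{j+2i+1}$ is within $L^{-2}$ of $1$. This has probability $O(L^{-1}+Lp_1)=o(1)$.

Let $M$ be the expected number of edges of type $1$. Then $M\ge n^{1+\gamma}$ for some $\gamma>0$, and whp the actual number is $(1+o(1))M$. Indices in one residue class modulo $2L$ use disjoint sets of gaps. We apply Hoeffding's inequality in each class. The fraction of $j\le M$ with $\xi_j\in\mathcal{T}$ deviates from its mean by more than $1/\ln n$ with probability at most $\exp(-n^{1+\gamma/2})$. The same holds for the fraction of ambiguous $j$. These bounds survive a union bound over all $n!$ orders, all $N$ and all $\mathcal{T}$.

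In $D_n^{\bar z}$ we use the order given by $\iota$. By Theorem~\ref{th:ajtai}, we can define the $i$-th present edge after a given one for $i\le2L$, and we can approximate the gaps within a factor $1\pm L^{-3}$. Define the strings by comparing these approximations, and give the last $2L$ edges the zero string. Every other unambiguous index $j$ receives exactly $\xi_j$.
\end{proof}

\subsection{Construction of sentences and reductions}\label{sc:coin}

For a word $w$, put $F_n(w)=\Pr(\key(D_n)<w)$. For a structure $X$ on $[n]$, put $U_n(X)=F_n(\key(X))$. The empty key has probability $o(1)$. Any other key has probability at most $n!\,e^{-M}=o(1)$, with $M$ as in the last proof. Therefore $U_n(D_n)$ converges in distribution to the uniform law on $[0,1]$.

\begin{lemma}\label{lm:coin}
For every slow samplable sequence $x_n$ there is a FO sentence $\varphi$ such that whp
$$
D_n\models\varphi\ \Leftrightarrow\ U_n(D_n)<x_n .
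$$
\end{lemma}

\begin{proof}
We define estimates of $x_n$ and $U_n(D_n)$ in $D_n^{\bar z}$. All statements about their accuracy hold whp for all valid tuples at once. Recall that $n\le N\le n^c$.

By Claim~\ref{cl:key}, the property $\key(X)<w$ has circuits of bounded depth and polynomial size, with bounds independent of $w$. Let $C$ be larger than both the constant that Lemma~\ref{lm:smooth} gives for these circuits and the constant witnessing that $x_n$ is slow. The number of edges of each type is binomial with mean $n^{\Omega(1)}$. So, counting vertices, edges and potential edges by Theorem~\ref{th:ajtai}, we can define an integer $\tilde n$ and multiples $\tilde p_i$ of $N^{-d-1}$ such that
\begin{equation}\label{eq:est}
\tilde n/n=1+O(\ln^{-C}n),\qquad \tilde p_i/p_i=1+O(\ln^{-C}n).
\end{equation}

Let $\psi$ witness that $x_n$ is samplable. We feed the output of the generator from Lemma~\ref{lm:prg}, on a seed $\xi$, to two procedures. The first treats it as a relation on $\{0,\dots,\tilde n-1\}$ and evaluates $\psi$. The second uses it to sample a structure $X_\xi$ on $\tilde n$ vertices with probabilities $\tilde p_i$, as in the proof of Theorem~\ref{th:upper}. Let $\mathcal{T}$ be the set of seeds for which $\psi$ is true, and put $\mathcal{T}_w=\{\xi:\key(X_\xi)<w\}$. Choose the constant $b$ in Lemma~\ref{lm:prg} large enough for the circuits behind these tests. Then, for any fixed $N,\tilde n,\tilde p_i$ satisfying \eqref{eq:est},
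$$
2^{-L}|\mathcal{T}|=x_{\tilde n}+o(1)=x_n+o(1),\qquad 2^{-L}|\mathcal{T}_w|=F_n(w)+o(1).
$$
The second equality uses Lemma~\ref{lm:smooth} and is uniform in $w$.

There are polynomially many choices of $N,\tilde n,\tilde p_i$. For each choice the sets $\mathcal{T}_w$ are nested, so there are at most $2^L+1$ of them. Hence Lemma~\ref{lm:seeds} applies to all these sets simultaneously. In particular, it applies to the word $w=\key(D_n)$, even though this word is random.

Use the strings from Lemma~\ref{lm:seeds} as seeds. Let $\tilde x$ be the fraction of them that lie in $\mathcal{T}$, and let $\tilde U$ be the fraction with $\key(X_\xi)<\key(D_n)$, both counted approximately by Theorem~\ref{th:ajtai}. The last comparison is definable by Claim~\ref{cl:key}, since $D_n^{\bar z}$ contains a copy of $D_n$. We obtain
$$
\tilde x=x_n+o(1),\qquad \tilde U=U_n(D_n)+o(1).
$$
Let $\varphi$ say that $\tilde U<\tilde x$ for some valid tuple. Outside an event of probability $o(1)$, it can disagree with the inequality $U_n(D_n)<x_n$ only if $U_n(D_n)$ lies in an interval of length $o(1)$ around $x_n$. This also has probability $o(1)$.
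\end{proof}

\begin{proof}[Proof of part (iii) of Theorem~\ref{th:main}]
The sentence from Lemma~\ref{lm:coin} has probability $x_n+o(1)$. Hence $\U\subseteq\FOC(D_n)$.

Let $\FOC(D'_n)\subseteq\U$, and enumerate the sentences of its signature as $\varphi'_1,\varphi'_2,\dots$. Order the structures on $[n]$ of that signature lexicographically by their sequences of truth values, breaking ties arbitrarily. Split $[0,1)$ into consecutive half-open intervals whose lengths are the probabilities of these structures under $D'_n$. Let $f(X)$ be the structure whose interval contains $U_n(X)$.

Fix $k$. Then $f(X)\models\varphi'_k$ exactly when $U_n(X)$ lies in a union of $2^{k-1}$ intervals of total length $\Pr(D'_n\models\varphi'_k)$. Each endpoint is the probability of a fixed Boolean combination of $\varphi'_1,\dots,\varphi'_k$, so it forms a slow samplable sequence. A Boolean combination of the sentences that Lemma~\ref{lm:coin} gives for these endpoints is the required sentence $\varphi$.
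\end{proof}

\appendix

\section{Proof of Lemma~\ref{lm:smooth}}\label{ap:smooth}

Let $f$ be a function of $L\le n^{O(1)}$ bits computed by a circuit of depth $b$ and size $n^b$. All constants below depend only on $b$ and the signature. We use the standard consequence of H{\aa}stad's switching lemma \cite{Ha}: for every $A$ there is $C_1$ such that a random restriction, leaving each variable free with probability $\ln^{-C_1}n$, reduces $f$ to a decision tree of depth $O(\ln n)$ with probability at least $1-n^{-A}$.

Call a variable {\it sensitive} at an input if flipping it changes $f$. Suppose that an input has more than $K=\ln^{C_1+2}n$ sensitive variables, and fix the restricted variables according to this input. With probability at least $1/2$, at least $\frac12\ln^2n$ sensitive variables stay free, and a decision tree must query all of them. So a uniform input has more than $K$ sensitive variables with probability at most $2n^{-A}$.

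Let $\Phi(k)$ be the average of $f$ over inputs with $k$ ones, and suppose that $k+1\le L/2$. Choose $2(k+1)$ variables at random and set the others to zero. Set a random half of the chosen variables to one, and then flip a random one among them. The inputs before and after the flip are uniform with $k+1$ and $k$ ones, respectively. The middle layer of the chosen subcube has measure at least $1/(L+1)$ in it. Applying the previous paragraph to this subcube, with $A$ large, gives $|\Phi(k+1)-\Phi(k)|\le2K/(k+1)$. Exchanging zeros and ones, we get for all $k$
\begin{equation}\label{eq:slice}
|\Phi(k+1)-\Phi(k)|=O\left(\frac K{k+1}+\frac K{L-k}\right).
\end{equation}
(If $L=2k+1$, apply the same argument to the whole cube.)

Put $g(m,\bar p)=\Pr(D(m,p_1,\dots,p_s)\in\mathcal{P})$. Sample the edges on $[4n]$, fix them, and apply \eqref{eq:slice} to the indicators of vertices. Averaging over the edges and using the invariance of $\mathcal{P}$, we get
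$$
|g(m+1,\bar p)-g(m,\bar p)|=O(K/n)\quad\text{for } n/2\le m\le2n .
$$
Next, fix $m$ and all edges of types other than $i$. Apply \eqref{eq:slice} to the $L$ indicators of edges of type $i$. For $Y\sim\mathrm{Bin}(L-1,p_i)$, the derivative of the acceptance probability in $p_i$ equals $L\,\mathbb{E}(\Phi(Y+1)-\Phi(Y))$. Moreover, $\mathbb{E}\frac1{Y+1}\le\frac1{Lp_i}$ and $\mathbb{E}\frac1{L-Y}\le\frac1{L(1-p_i)}$. Therefore
$$
\left|\frac{\partial g}{\partial p_i}\right|=O\left(\frac K{p_i(1-p_i)}\right).
$$
The last two bounds prove the lemma with $C=C_1+3$.

\end{document}
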